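\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand\Sym{\mathcal S}
\newcommand\Cyc{\mathcal C}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\T{\mathcal T}
\newcommand\half{\tfrac12}
\newcommand\pth[1]{\langle #1\rangle}

\title[Descent sets of cyclic permutations: a short proof]
{A short bijective proof of Elizalde's theorem on descent sets of cyclic permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizalde proved that the $(n+1)$-cycles, with the last entry of their one-line
notation ignored, correspond bijectively to the permutations of
$\{1,2,\dots,n\}$ in a way that respects both descents and weak excedances.
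We give a short, self-contained proof. Our bijection is a composition of $n$
steps, each of which either cuts a cycle off a path or applies an involution.
Every step preserves both statistics by itself, so only one step has to be
examined. We also give an independent and still shorter bijective proof of the
statement about descents alone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cycles, descents, and weak excedances}

Throughout, $n\ge1$. We write $\Sym_n$ for the symmetric group on
$[n]=\{1,2,\dots,n\}$ and $\Cyc_n$ for its subset of $n$-cycles. Cycles are
written with parentheses and commas, and one-line notation without them, as in
$(1,3,2)=312$. By a {\em word} we mean a sequence $w=w(1)w(2)\dots w(n)$ of
distinct real numbers, its {\em letters}. Its sets of {\em descents} and of
{\em weak excedances} are
$$D(w)=\{i\in[n-1]:w(i)>w(i+1)\},\qquad E(w)=\{i\in[n]:w(i)\ge i\}.$$

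Elizalde~\cite{Eli11} found a bijection from $\Cyc_{n+1}$ to $\Sym_n$ that sends
each $\pi$ to a permutation with the same descents and weak excedances as the
word $\pi(1)\dots\pi(n)$. The purpose of this paper is to give a simple proof of
this result. Section~\ref{sec:main} contains the statement and the construction,
and Section~\ref{sec:proof} contains the whole verification. No outside result
is used.

\subsection{Related work}

The map in~\cite{Eli11} first breaks the cycle notation of $\pi$ at all its
left-to-right maxima, as in Foata's fundamental transformation
\cite[Section~1.3]{EC1}. This damages the descent set, which is then repaired by
nested loops of switches, guided by comparisons with~$\pi$. The inverse algorithm
has no access to $\pi$, and most of the fourteen lemmas in the proof serve to
show that it nevertheless retraces the same switches. Liu~\cite{Liu} extended
this algorithm to signed permutations. Baril~\cite{Bar} gave a different
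bijection from $\Cyc_{n+1}$ to $\Sym_n$, which preserves weak excedances together
with statistics other than the descent set.

That the descent sets are equidistributed can also be shown by counting. In
\cite[Section~5]{Eli11} this is deduced by inclusion-exclusion from the
correspondence of Gessel and Reutenauer~\cite{GR} between permutations and
multisets of necklaces; see~\cite{AEGR,ET} for later developments of this method.
That argument produces no explicit bijection and does not treat weak excedances.

Our two basic operations come from this earlier work. The {\em cut} is one step
of Foata's transformation, and the {\em exchange} is the chain of switches in
steps I and~II of Elizalde's algorithm. What is new is the rule for when to apply
them. We interpolate between $\Cyc_{n+1}$ and $\Sym_n$ by explicit sets
$\X_n,\dots,\X_0$, and we pass from each set to the next by lowering an auxiliary
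letter from $c+\half$ to $c-\half$. The descent set is then never damaged, and
each step can be undone with no knowledge of the others.

\section{The main result}\label{sec:main}

The following statement combines Theorem~2.1 and Proposition~3.7 of~\cite{Eli11}.

\begin{theorem}\label{thm:main}
There is an explicit bijection $\varphi:\Cyc_{n+1}\to\Sym_n$ such that every
$\pi\in\Cyc_{n+1}$ and its image $\sigma=\varphi(\pi)$ satisfy
$$D(\pi)\cap[n-1]=D(\sigma),\qquad E(\pi)=E(\sigma),\qquad
\pi^{-1}(n+1)=\sigma^{-1}(n).$$
\end{theorem}

A {\em configuration} is an arrangement of the elements of $[n]$, each used once,
into one possibly empty sequence $\pth{p_1,\dots,p_m}$, called the {\em path},
and a set of cycles. For $0\le c\le n$, let $\X_c$ be the set of configurations
in which
\begin{center}
{\em every entry of the path is at most $c$, and\\
every cycle has an entry greater than $c$.}
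\end{center}
In $\X_0$ the path is empty, so $\X_0=\Sym_n$. In $\X_n$ there are no cycles, and
we identify $\X_n$ with $\Cyc_{n+1}$ by reading $\pth{t_1,\dots,t_n}$ as
$(t_1,\dots,t_n,n+1)$.

For $1\le c\le n$, let $\Y_c=\X_c\cap\X_{c-1}$. In a configuration of $\Y_c$,
all entries of the path are less than $c$, and $c$ lies in a cycle but is not its
largest entry. Directly from the definition,
\begin{equation}\label{eq:rest}
\begin{split}
\X_c\setminus\Y_c&=\{A\in\X_c: c\text{ is in the path}\},\\
\X_{c-1}\setminus\Y_c&=\{A\in\X_{c-1}: c\text{ is the largest entry of a cycle}\}.
\end{split}
\end{equation}

\subsection{The map $\varphi$}

For $1\le c\le n$ and $A\in\X_c$, define $\varphi_c(A)$ by one of two rules.

\medskip\noindent{\bf Cut.}
If $c$ is in the path, close the part of the path that begins with $c$ into a new
cycle:
$$\pth{u_1,\dots,u_r,c,v_1,\dots,v_s}\ \longmapsto\
\pth{u_1,\dots,u_r}\,(c,v_1,\dots,v_s).$$

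\noindent{\bf Exchange.}
Otherwise $A\in\Y_c$. Write the path and the cycle containing $c$ as
\begin{equation}\label{eq:xy}
\pth{x_m,\dots,x_2,x_1}\qquad\text{and}\qquad(y_\ell,\dots,y_2,y_1,c,\dots),
\end{equation}
where the cycle starts with its largest entry $y_\ell>c$. Let $k$ be the largest
integer with $0\le k\le\min(m,\ell)$ such that $|x_i-y_i|=1$ for all
$1\le i\le k$. Switch $x_i$ and $y_i$ for all $1\le i\le k$. (If $k=0$, nothing
changes.)

\medskip
To compute $\varphi(\pi)$, apply $\varphi_n,\varphi_{n-1},\dots,\varphi_1$ to
$\pi$, in this order.

\begin{example}\label{ex:phi}
Let $\pi=(2,6,1,4,8,3,5,7,9)=465871932$. The successive configurations are listed
in Table~\ref{tab:ex}, whose last column is explained in Section~\ref{sec:proof}.
The result is $\varphi(\pi)=54\!\!\!\!\!\phantom{54}\!\!\!\!$%
\end{example}
\end{document}
```

The draft above broke off in Example 1. The complete paper follows and replaces it.

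```latex
\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand\Sym{\mathcal S}
\newcommand\Cyc{\mathcal C}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\T{\mathcal T}
\newcommand\half{\tfrac12}
\newcommand\pth[1]{\langle #1\rangle}

\title[Descent sets of cyclic permutations: a short proof]
{A short bijective proof of Elizalde's theorem on descent sets of cyclic permutations}

\begin{document}

\begin{abstract}
Elizalde proved that the $(n+1)$-cycles, with the last entry of their one-line
notation ignored, correspond bijectively to the permutations of
$\{1,2,\dots,n\}$ in a way that respects both descents and weak excedances.
We give a short, self-contained proof. Our bijection is a composition of $n$
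steps, each of which either cuts a cycle off a path or applies an involution.
Every step preserves both statistics by itself, so only one step has to be
examined. We also give an independent and still shorter bijective proof of the
statement about descents alone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cycles, descents, and weak excedances}

Throughout, $n\ge1$. We write $\Sym_n$ for the symmetric group on
$[n]=\{1,2,\dots,n\}$ and $\Cyc_n$ for its subset of $n$-cycles. Cycles are
written with parentheses and commas, and one-line notation without them, as in
$(1,3,2)=312$. By a {\em word} we mean a sequence $w=w(1)w(2)\dots w(n)$ of
distinct real numbers, its {\em letters}. Its sets of {\em descents} and of
{\em weak excedances} are
$$D(w)=\{i\in[n-1]:w(i)>w(i+1)\},\qquad E(w)=\{i\in[n]:w(i)\ge i\}.$$

Elizalde~\cite{Eli11} found a bijection from $\Cyc_{n+1}$ to $\Sym_n$ that sends
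each $\pi$ to a permutation with the same descents and weak excedances as the
word $\pi(1)\dots\pi(n)$. The purpose of this paper is to give a simple proof of
this result. Section~\ref{sec:main} contains the statement and the construction,
and Section~\ref{sec:proof} contains the whole verification. No outside result
is used. Section~\ref{sec:consequences} recalls the original application, and
Section~\ref{sec:alt} gives a second proof for descents alone.

\subsection{Related work}

The map in~\cite{Eli11} first breaks the cycle notation of $\pi$ at all its
left-to-right maxima, as in Foata's fundamental transformation
\cite[Section~1.3]{EC1}. This damages the descent set, which is then repaired by
nested loops of switches, guided by comparisons with~$\pi$. The inverse algorithm
has no access to $\pi$, and most of the fourteen lemmas in the proof serve to
show that it nevertheless retraces the same switches. Liu~\cite{Liu} extended
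this algorithm to signed permutations. Baril~\cite{Bar} gave a different
bijection from $\Cyc_{n+1}$ to $\Sym_n$, which preserves weak excedances together
with statistics other than the descent set.

That the descent sets are equidistributed can also be shown by counting. In
\cite[Section~5]{Eli11} this is deduced by inclusion-exclusion from the
correspondence of Gessel and Reutenauer~\cite{GR} between permutations and
multisets of necklaces; see~\cite{AEGR,ET} for later developments of this method.
That argument produces no explicit bijection and does not treat weak excedances.

Our two basic operations come from this earlier work. The {\em cut} is one step
of Foata's transformation, and the {\em exchange} is the chain of switches in
steps I and~II of Elizalde's algorithm. What is new is the rule for when to apply
them. We interpolate between $\Cyc_{n+1}$ and $\Sym_n$ by explicit sets
$\X_n,\dots,\X_0$, and we pass from each set to the next by lowering an auxiliary
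letter from $c+\half$ to $c-\half$. The descent set is then never damaged, and
each step can be undone with no knowledge of the others.

\section{The main result}\label{sec:main}

The following statement combines Theorem~2.1 and Proposition~3.7 of~\cite{Eli11}.

\begin{theorem}\label{thm:main}
There is an explicit bijection $\varphi:\Cyc_{n+1}\to\Sym_n$ such that every
$\pi\in\Cyc_{n+1}$ and its image $\sigma=\varphi(\pi)$ satisfy
$$D(\pi)\cap[n-1]=D(\sigma),\qquad E(\pi)=E(\sigma),\qquad
\pi^{-1}(n+1)=\sigma^{-1}(n).$$
\end{theorem}

A {\em configuration} is an arrangement of the elements of $[n]$, each used once,
into one possibly empty sequence $\pth{p_1,\dots,p_m}$, called the {\em path},
and a set of cycles. For $0\le c\le n$, let $\X_c$ be the set of configurations
in which
\begin{center}
{\em every entry of the path is at most $c$, and\\
every cycle has an entry greater than $c$.}
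\end{center}
In $\X_0$ the path is empty, so $\X_0=\Sym_n$. In $\X_n$ there are no cycles, and
we identify $\X_n$ with $\Cyc_{n+1}$ by reading $\pth{t_1,\dots,t_n}$ as
$(t_1,\dots,t_n,n+1)$.

For $1\le c\le n$, let $\Y_c=\X_c\cap\X_{c-1}$. In a configuration of $\Y_c$,
all entries of the path are less than $c$, and $c$ lies in a cycle but is not its
largest entry. Directly from the definition,
\begin{equation}\label{eq:rest}
\begin{split}
\X_c\setminus\Y_c&=\{A\in\X_c: c\text{ is in the path}\},\\
\X_{c-1}\setminus\Y_c&=\{A\in\X_{c-1}: c\text{ is the largest entry of a cycle}\}.
\end{split}
\end{equation}

\subsection{The map $\varphi$}

For $1\le c\le n$ and $A\in\X_c$, define $\varphi_c(A)$ by one of two rules.

\medskip\noindent{\bf Cut.}
If $c$ is in the path, close the part of the path that begins with $c$ into a new
cycle:
$$\pth{u_1,\dots,u_r,c,v_1,\dots,v_s}\ \longmapsto\
\pth{u_1,\dots,u_r}\,(c,v_1,\dots,v_s).$$

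\noindent{\bf Exchange.}
Otherwise $A\in\Y_c$. Write the path and the cycle containing $c$ as
\begin{equation}\label{eq:xy}
\pth{x_m,\dots,x_2,x_1}\qquad\text{and}\qquad(y_\ell,\dots,y_2,y_1,c,\dots),
\end{equation}
where the cycle starts with its largest entry $y_\ell>c$. Let $k$ be the largest
integer with $0\le k\le\min(m,\ell)$ such that $|x_i-y_i|=1$ for all
$1\le i\le k$. Switch $x_i$ and $y_i$ for all $1\le i\le k$. (If $k=0$, nothing
changes.)

\medskip
To compute $\varphi(\pi)$, apply $\varphi_n,\varphi_{n-1},\dots,\varphi_1$ to
$\pi$, in this order.

\begin{example}\label{ex:phi}
Let $\pi=(2,6,1,4,8,3,5,7,9)=465871932$. The successive configurations are listed
in Table~\ref{tab:ex}, whose last column is explained in Section~\ref{sec:proof}.
The result is $\varphi(\pi)=15476283$. Elizalde's algorithm sends this $\pi$ to
$45376281$, so the two bijections are different.
\end{example}

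\begin{table}[htb]
\small
$$\setlength{\arraycolsep}{3pt}
\begin{array}{|c|l|l|cccccccc|}
\hline
c&\text{obtained by}&A\in\X_c&\multicolumn{8}{c|}{w_c(A)}\\ \hline
8&&\pth{2,6,1,4,8,3,5,7}&4&6&5&8&7&1&8.5&3\\
7&\text{cut}&\pth{2,6,1,4}(8,3,5,7)&4&6&5&7.5&7&1&8&3\\
6&\text{exchange, }k=1&\pth{2,6,1,\mathbf5}(8,3,\mathbf4,7)&5&6&4&7&6.5&1&8&3\\
5&\text{cut}&\pth{2}(6,1,5)(8,3,4,7)&5&5.5&4&7&6&1&8&3\\
4&\text{exchange, }k=1&\pth{\mathbf1}(6,\mathbf2,5)(8,3,4,7)&4.5&5&4&7&6&2&8&3\\
3&\text{exchange, }k=0&\pth{1}(6,2,5)(8,3,4,7)&3.5&5&4&7&6&2&8&3\\
2&\text{exchange, }k=0&\pth{1}(6,2,5)(8,3,4,7)&2.5&5&4&7&6&2&8&3\\
1&\text{exchange, }k=0&\pth{1}(6,2,5)(8,3,4,7)&1.5&5&4&7&6&2&8&3\\
0&\text{cut}&(1)(6,2,5)(8,3,4,7)&1&5&4&7&6&2&8&3\\ \hline
\end{array}$$
\caption{The steps of Example~\ref{ex:phi}. Every word in the last column has
$D=\{2,4,5,7\}$ and $E=\{1,2,3,4,5,7\}$.}\label{tab:ex}
\end{table}

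\subsection{The map $\psi$}

For $1\le c\le n$ and $A\in\X_{c-1}$, define $\psi_c(A)$ as follows. If $c$ is
the largest entry of a cycle $(c,v_1,\dots,v_s)$, remove that cycle and append
$c,v_1,\dots,v_s$ to the path. Otherwise $A\in\Y_c$, and we apply the same
exchange as above. To compute $\psi(\sigma)$ for $\sigma\in\Sym_n$, apply
$\psi_1,\psi_2,\dots,\psi_n$, in this order.

\begin{example}
Let $\sigma=(4,1)(6,3,2,5)=452163$. The path is empty, so $\psi_1$, $\psi_2$ and
$\psi_3$ do nothing. The maps $\psi_4$, $\psi_5$ (an exchange with $k=2$) and
$\psi_6$ give in turn
$$\pth{4,1}(6,3,2,5),\qquad \pth{\mathbf3,\mathbf2}(6,\mathbf4,\mathbf1,5),\qquad
\pth{3,2,6,4,1,5}.$$
Hence $\psi(\sigma)=(3,2,6,4,1,5,7)=5621743$.
\end{example}

\section{Properties of $\varphi$ and $\psi$}\label{sec:proof}

Fix $c$ with $1\le c\le n$. We check first that $\varphi_c$ is invertible, and
then that it preserves the statistics.

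\begin{prop}\label{prop:bij}
The map $\varphi_c$ is a bijection from $\X_c$ to $\X_{c-1}$, with
inverse~$\psi_c$.
\end{prop}

\begin{proof}
By~\eqref{eq:rest}, cutting and appending are mutually inverse maps between
$\X_c\setminus\Y_c$ and $\X_{c-1}\setminus\Y_c$. It remains to see that the
exchange is an involution of~$\Y_c$. For $1\le i\le k$ we have $x_i<c$, hence
$y_i\le x_i+1\le c$, and $y_i\ne c$. Since $y_\ell>c$, this shows that
\begin{equation}\label{eq:small}
\text{all switched entries are less than $c$, and $k<\ell$.}
\end{equation}
Thus the result of the exchange is in $\Y_c$, and $y_\ell$ and $c$ keep their
places in~\eqref{eq:xy}. The unordered pairs $\{x_i,y_i\}$ are also unchanged, so
a second exchange finds the same $k$ and switches the same entries back.
\end{proof}

To each $A\in\X_c$, where $0\le c\le n$, we attach a word $w=w_c(A)$ of
length~$n$, which serves as its one-line notation:
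$$w(x)=\begin{cases}
c+\half&\text{if $x$ is the last entry of the path,}\\
\text{the successor of $x$ in $A$}&\text{otherwise.}
\end{cases}$$

\begin{prop}\label{prop:stat}
Let $1\le c\le n$ and $A\in\X_c$. The words $w=w_c(A)$ and
$w'=w_{c-1}(\varphi_c(A))$ satisfy $D(w)=D(w')$ and $E(w)=E(w')$. Moreover,
$w'(x)=w(x)$ whenever $w(x)\ge c+1$.
\end{prop}

\begin{proof}
Let $\overline w$ be obtained from $w$ by replacing the letters $c+\half$ and
$c$, where they occur, with $c$ and $c-\half$ respectively. The relative order of
the letters is unchanged, so $D(\overline w)=D(w)$. The set of weak excedances
could change only if $w(c)=c$, which is impossible because every cycle of $A$ has
an entry greater than~$c$. So $E(\overline w)=E(w)$. We now compute $w'$ in three
cases; the last assertion of the proposition will be visible in each.

\smallskip
{\em A cut.} The old last entry of the path is now followed by $c$, and the old
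predecessor of $c$, if there is one, now ends the path. Thus $w'=\overline w$.

\smallskip
{\em An exchange with $k=0$.} If the path is empty, then $w'=w$. Otherwise the
only change is in position $x_1$, where $c+\half$ becomes $c-\half$. This
position is a weak excedance of both words, as $x_1<c$. The only letter between
the old value and the new one is $c$, and its position $y_1$ is not adjacent to
$x_1$, because $k=0$. So the descents are unchanged too.

\smallskip
{\em An exchange with $k\ge1$.} The segments $x_k,\dots,x_1$ and $y_k,\dots,y_1$
trade places as blocks. Hence only their last entries and the entries just before
them get new successors:
$$\begin{array}{c|cccc}
\text{position}&x_1&y_1&x_{k+1}&y_{k+1}\\ \hline
w&c+\half&c&x_k&y_k\\[2pt]
w'&c&c-\half&y_k&x_k
\end{array}$$
Here $y_{k+1}$ exists by~\eqref{eq:small}. If $k=m$, the column $x_{k+1}$ is
absent and $x_k$ is not a letter of $w$. In either event, $w'$ is obtained from
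$\overline w$ by interchanging the values $x_k$ and $y_k$. These are consecutive
integers less than $c$, so no letter of $\overline w$ lies between them, and the
interchange can affect only their comparison with each other. If both occur,
their positions $x_{k+1}$ and $y_{k+1}$ are not adjacent, by the maximality
of~$k$. Therefore $D(w')=D(\overline w)$. Finally, each of these positions is an
integer different from $x_k$ and $y_k$, so it is less than both or greater than
both. Therefore $E(w')=E(\overline w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bij}, $\varphi$ is a bijection from $\X_n=\Cyc_{n+1}$ to
$\X_0=\Sym_n$, with inverse $\psi$. The word $w_n(\pi)$ is $\pi(1)\dots\pi(n)$
with the letter $n+1$ replaced by $n+\half$. Its descent set is
$D(\pi)\cap[n-1]$, and its set of weak excedances is $E(\pi)$, since
$\pi(n+1)\le n$. The word $w_0(\sigma)$ is $\sigma$. The first two equalities now
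follow from Proposition~\ref{prop:stat}. For the third, $\varphi_n$ is always a
cut, and it puts the letter $n$ in position $\pi^{-1}(n+1)$. By the last
assertion of Proposition~\ref{prop:stat}, the later steps leave it there.
\end{proof}

\section{Consequences}\label{sec:consequences}

The results of \cite[Section~4]{Eli11} use only the properties listed in
Theorem~\ref{thm:main}, so they can all be obtained from our map. As an
illustration, we recall Elizalde's deduction of his conjecture from~\cite{Eli09}.
Let $\T^0_n$ consist of the words obtained from an element of $\Cyc_n$ by
changing one letter to~$0$.

\begin{corollary}[{\cite[Corollary~4.3]{Eli11}}]
There is a bijection $\tau\mapsto\sigma$ from $\T^0_n$ to $\Sym_n$ such that
$D(\tau)=D(\sigma)$, and such that $\tau(j)=0$ implies $\sigma(j)=1$.
\end{corollary}

\begin{proof}
For a word $w$ of length $n$, put $\widehat w(i)=n+1-w(n+1-i)$, so that
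$D(\widehat w)=\{n-i:i\in D(w)\}$. Suppose that $\tau$ comes from $\rho\in\Cyc_n$
and $\tau(j)=0$. Insert $n+1$ right after $n+1-j$ in the cycle $\widehat\rho$ to
get $\pi\in\Cyc_{n+1}$. Then $\tau\mapsto\pi$ is a bijection and
$\pi(1)\dots\pi(n)=\widehat\tau$. By Theorem~\ref{thm:main},
$\sigma=\widehat{\varphi(\pi)}$ has the required properties.
\end{proof}

\section{Related work and an alternate proof}\label{sec:alt}

If one asks only for $D(\pi)\cap[n-1]=D(\sigma)$, which is the statement of
\cite[Theorem~2.1]{Eli11}, then a bijection can be built by a short induction,
independent of the previous sections. We grow cycles one entry at a time, as
Kucherov, T\'othm\'er\'esz and Vialette~\cite{KTV} do in their version of an
argument of Sch\"urmann and Stoye~\cite{SS} on suffix arrays. They obtain in this
way the Eulerian recurrence for the {\em number} of descents. To follow the whole
descent set, we use the one-letter case of the classical theorem on descents of
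shuffles \cite[Exercise~7.93]{EC2}, for which we include a proof.

\begin{lemma}\label{lem:insert}
Let $w$ be a word of length $m\ge1$, and let $y$ be a real number not in $w$. The
$m+1$ words obtained by inserting $y$ into $w$ have distinct descent sets, and
the family of these sets depends only on $m$ and $D(w)$.
\end{lemma}

\begin{proof}
Encode the descent set of a word by the string of signs $<$ and $>$ between its
adjacent letters. Two different insertions have the form
$\dots y\,v_1\dots v_j\dots$ and $\dots v_1\dots v_j\,y\dots$ with $j\ge1$. If
their strings were equal, the sequence $y,v_1,\dots,v_j,y$ would be strictly
monotone, which is absurd. So we get $m+1$ distinct strings.

Each of them arises by inserting one sign into the string $s$ of $w$. This is
clear if $y$ is placed at an end; if it is placed between two letters, at least
one of the two new signs equals the old one. On the other hand, at most $m+1$
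strings arise by inserting a sign into $s$. Indeed, the new sign can be slid to
the right past equal signs until it is last ($2$ possibilities) or precedes an
opposite sign ($m-1$ possibilities). So our family consists of all such strings,
and it depends only on~$s$.
\end{proof}

\begin{proof}[Alternate proof of Theorem~\ref{thm:main}, for descents only]
The case $n=1$ is trivial, so let $n\ge2$. Given $\pi\in\Cyc_{n+1}$, delete
$t=\pi(n+1)$ from its cycle notation and decrease the entries greater than $t$ by
one, obtaining $\pi'\in\Cyc_n$. The map $\pi\mapsto(\pi',t)$ is a bijection from
$\Cyc_{n+1}$ to $\Cyc_n\times[n]$. The word $\pi(1)\dots\pi(n)$ has the same
relative order as $\pi'(1)\dots\pi'(n-1)$ with the letter $\pi'(n)$ inserted in
position~$t$.

By induction, $\pi'$ corresponds to some $\sigma'\in\Sym_{n-1}$ with the same
descent set as $\pi'(1)\dots\pi'(n-1)$. By Lemma~\ref{lem:insert}, exactly one
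insertion of $n$ into $\sigma'$ gives a permutation $\sigma$ with
$D(\sigma)=D(\pi)\cap[n-1]$, and for fixed $\pi'$ the $n$ values of $t$ give the
$n$ different insertions. Hence $\pi\mapsto\sigma$ is a bijection from
$\Cyc_{n+1}$ to~$\Sym_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEGR} R.~M. Adin, S. Elizalde, I.~M. Gessel and Y. Roichman,
Shuffles of permutations in cycle form, arXiv:2611.15723.

\bibitem{Bar} J.-L. Baril, Statistics-preserving bijections between classical and
cyclic permutations, {\it Inform. Process. Lett.} 113 (2013), 17--22.

\bibitem{Eli09} S. Elizalde, The number of permutations realized by a shift,
{\it SIAM J. Discrete Math.} 23 (2009), 765--786.

\bibitem{Eli11} S. Elizalde, Descent sets of cyclic permutations,
{\it Adv. in Appl. Math.} 47 (2011), 688--709. Numbering as in arXiv:0906.2795.

\bibitem{ET} S. Elizalde and J.~M. Troyka, Exact and asymptotic enumeration of
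cyclic permutations according to descent set,
{\it J. Combin. Theory Ser. A} 165 (2019), 360--391.

\bibitem{GR} I.~M. Gessel and C. Reutenauer, Counting permutations with given
cycle structure and descent set, {\it J. Combin. Theory Ser. A} 64 (1993),
189--215.

\bibitem{KTV} G. Kucherov, L. T\'othm\'er\'esz and S. Vialette, On the
combinatorics of suffix arrays, {\it Inform. Process. Lett.} 113 (2013),
915--920; arXiv:1206.3877.

\bibitem{Liu} K. Liu, Descent sets of cyclic permutations in types B and D,
arXiv:2508.02432.

\bibitem{SS} K.-B. Sch\"urmann and J. Stoye, Counting suffix arrays and strings,
{\it Theoret. Comput. Sci.} 395 (2008), 220--234.

\bibitem{EC1} R.~P. Stanley, {\it Enumerative Combinatorics, Vol.~1}, second
edition, Cambridge University Press, 2012.

\bibitem{EC2} R.~P. Stanley, {\it Enumerative Combinatorics, Vol.~2},
Cambridge University Press, 1999.

\end{thebibliography}

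\end{document}
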